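\documentclass[11pt]{article}
\usepackage[top=28mm, bottom=28mm, left=35mm, right=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\HB}{HB}

\title{Short proofs for pseudofinite $H$-structures\\ and for groups definable in $H$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

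\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Zou \cite{Zou}.

The first says that infinite ultraproducts of a one-dimensional asymptotic class have exact pseudofinite $H$-expansions. We obtain them from small random subsets.

The second says that a (type-)definable group in an $H$-structure over a theory of $SU$-rank one is definably isomorphic to a group (type-)interpretable in the base theory. Our proof uses neither forking nor a group chunk theorem. It works over every geometric theory, and the group it produces involves no imaginaries.
\end{abstract}

\section{Introduction}

An $H$-structure, in the sense of Berenstein and Vassiliev \cite{BV}, is a model of a geometric theory with a predicate for a dense and co-dense independent set. Here a complete theory with infinite models is \textsl{geometric} if it eliminates $\exists^\infty$ and $\acl$ is a pregeometry in each of its models. Supersimple theories of $SU$-rank one are geometric, and so are dense o-minimal theories and the theories of the fields $\mathbb{Q}_p$.

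Let us fix the terminology. Throughout, $T$ is a complete geometric $\cL$-theory and $\cL_H$ is $\cL$ with a new unary predicate $H$. The symbols $\acl$, $\tp$ and $\dim$ refer to $\cL$, and ``independent'' means $\acl$-independent unless we say otherwise. We write $\acl_H$ and $\tp_H$ for the notions in $\cL_H$. Unions of parameter sets are written by juxtaposition.

\begin{definition}\label{def-H}
Let $M\models T$ and let $H\subseteq M$ be independent. The pair $(M,H)$ is an \textsl{$H$-structure}, or an \textsl{$H$-expansion of $M$}, if for each $B\subseteq M$ of finite dimension, every non-algebraic $q\in S_1(B)$ has
\begin{enumerate}
\item (density) a realisation in $H$;
\item (extension) a realisation in $M\setminus\acl(BH)$.
\end{enumerate}
An $H$-expansion of an ultraproduct $\prod_{i\in I}M_i/\cU$ of finite structures is \textsl{exact pseudofinite} if it equals $\prod_{i\in I}(M_i,H_i)/\cU$ for some sets $H_i\subseteq M_i$.
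\end{definition}

The $H$-expansions of models of $T$ share a complete theory $T_H$, whose sufficiently saturated models are again $H$-structures \cite{BV}.

Zou \cite{Zou} proved two main theorems about these structures, and we reprove both. The first is that an infinite ultraproduct of members of a one-dimensional asymptotic class, in a countable language, has an exact pseudofinite $H$-expansion. In \cite{Zou} the sets $H_i$ come from a greedy covering algorithm, which tracks the uncovered parameters and the forbidden points at each step. In Section \ref{sec-pf} we take about $(\log|M_i|)^2$ random points instead, and a union bound does the rest (Theorem \ref{thm-pf}). This is the usual probabilistic way to find small hitting sets; see \cite{AS}.

Section \ref{sec-groups} is about groups. Berenstein and Vassiliev \cite[Section 6]{BV} had treated connected components of definable groups when $T$ is stable of rank one. Zou's second theorem says that if $T$ has $SU$-rank one, then every $\cL_H$-(type-)definable group is definably isomorphic to an $\cL$-(type-)interpretable group, which is $\cL$-(type-)definable if $T$ eliminates imaginaries. Her proof uses the description of forking in $T_H$ to get a generically defined operation in $T$. It then builds a hyper-definable group by the group chunk theorem for simple theories, identifies it with the given group, and removes the hyperimaginaries. Eleftheriou \cite[Theorem 1.2]{El} proved the analogue for definable groups over o-minimal expansions of ordered groups, also by way of a group chunk theorem. For theorems of that kind in geometric structures, see \cite[Section 5]{PPP}.

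Our point is that no group has to be rebuilt from generic data. Roughly speaking, we replace ``$\exists z\in H$'' by ``$\exists^\infty z$'' in the formula defining the multiplication. This gives an $\cL$-definable operation $*$ which is defined everywhere, and which is associative on generic elements \emph{even when they are dependent}. It follows in a few lines that $p\cdot q\mapsto p*q$, for $p$ and $q$ generic, is the isomorphism we want. As no quotient is formed, its image is an $\cL$-(type-)definable group, with no assumption on $T$ beyond being geometric (Theorem \ref{thm-groups}).

Several ingredients have earlier sources. Writing an element as a product of two generics, and testing equations against a further generic, goes back to Weil \cite{Weil}; Eleftheriou \cite{El} also compares two operations by their effect on generic points. Lemma \ref{lem-generic} is a version of \cite[Proposition 6.2]{BV}. Lemma \ref{lem-flat} is a variation on the fact, also from \cite{BV}, that definable subsets of $H^n$ are traces of $\cL$-definable sets. The set $X$ in the proof of Theorem \ref{thm-sub}, and the aim of showing $G=X\cdot X$, are taken from \cite{Zou}. No result of \cite{Zou} is used.

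\section{Pseudofinite $H$-expansions}\label{sec-pf}

Let $\cC$ be a one-dimensional asymptotic class of finite $\cL$-structures \cite{MS}. Its infinite ultraproducts have $SU$-rank one \cite[Lemma 4.1]{MS}, so their theories are geometric.

Consider a formula $\varphi(x;\bar y)$, where $x$ is one variable and $\bar y$ may be empty. By the definition of such a class, the fibres $\varphi(M;\bar b)$ with $M\in\cC$ have either bounded size or size $\nu|M|+O(|M|^{1/2})$, where $\nu$ ranges over a finite set of positive reals. Hence there are $C_\varphi\in\mathbb{N}$ and $\mu_\varphi>0$ such that, for all $M\in\cC$ and $\bar b\in M^{|\bar y|}$,
\begin{equation}\label{eq-dich}
|\varphi(M;\bar b)|\leq C_\varphi\qquad\text{or}\qquad|\varphi(M;\bar b)|\geq\mu_\varphi|M|.
\end{equation}
(Small structures are absorbed by enlarging $C_\varphi$.) Call a fibre of $\varphi$ \textsl{thin} if it has at most $C_\varphi$ elements, and \textsl{thick} otherwise. Put $k(M):=\lceil(\log|M|)^2\rceil$.

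\begin{definition}
A subset $H$ of $M\in\cC$ is \textsl{good for $\varphi$} if
\begin{enumerate}
\item[(a)] $H$ meets every thick fibre of $\varphi$;
\item[(b)] no $h\in H$ lies in a thin fibre $\varphi(M;\bar b)$ with $\bar b$ a tuple from $H\setminus\{h\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-random}
Given finitely many formulas, every large enough $M\in\cC$ has a subset of size at most $k(M)$ which is good for all of them.
\end{lemma}

\begin{proof}
Let $n=|M|$ and $k=k(M)$. Pick $h_1,\dots,h_k\in M$ uniformly and independently at random, and let $H=\{h_1,\dots,h_k\}$. Fix $\varphi(x;\bar y)$ with $|\bar y|=m$.

By (\ref{eq-dich}), $H$ misses a given thick fibre with probability at most $e^{-\mu_\varphi k}$. If (b) fails, then $h_j$ lies in a thin fibre $\varphi(M;h_{j_1},\dots,h_{j_m})$ for some indices with $j\notin\{j_1,\dots,j_m\}$. For fixed indices this has probability at most $C_\varphi/n$. So $H$ fails to be good for $\varphi$ with probability at most
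$$n^m e^{-\mu_\varphi k}+C_\varphi k^{m+1}/n.$$
This tends to $0$ as $n\to\infty$, and so does its sum over finitely many formulas.
\end{proof}

\begin{theorem}\label{thm-pf}
Suppose $\cL$ is countable. Then every infinite ultraproduct $\cM=\prod_{i\in I}M_i/\cU$ of members of $\cC$ has an exact pseudofinite $H$-expansion.
\end{theorem}

\begin{proof}
List the formulas $\varphi(x;\bar y)$ as $\varphi_1,\varphi_2,\dots$. Choose $H_i\subseteq M_i$ of size at most $k(M_i)$ which is good for $\varphi_1,\dots,\varphi_r$, with $r\in\{0,\dots,|M_i|\}$ as large as possible. Let $(\cM,H)=\prod_{i\in I}(M_i,H_i)/\cU$. Since $|M_i|\to\infty$ along $\cU$, the ultrafilter is countably incomplete, so $(\cM,H)$ is $\aleph_1$-saturated. By Lemma \ref{lem-random}, for each $\varphi$ the set $H_i$ is good for $\varphi$ for almost all $i$.

By (\ref{eq-dich}), a fibre $\varphi(\cM;\bar b)$ is finite exactly when almost all of its components are thin. So by \L o\'s's theorem, (b) shows that $H$ is independent, and (a) shows that $H$ meets every infinite $\cL$-definable subset of $\cM$.

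Let $B\subseteq\acl(\bar a)$ with $\bar a$ finite, and let $q\in S_1(B)$ be non-algebraic. As $B$ is countable, saturation gives a realisation of $q$ in $H$. For the extension property, let $Z_\varphi$ be the union of the finite fibres $\varphi(\cM;\bar b)$ with $\bar b$ from $\bar aH$. These countably many $\cL_H(\bar a)$-definable sets cover $\acl(BH)$. The component of $Z_\varphi$ in $M_i$ has at most
$$C_\varphi\,(k(M_i)+|\bar a|)^{|\bar y|}=o(|M_i|)$$
elements. By (\ref{eq-dich}), finitely many sets $Z_\varphi$ therefore cannot cover an infinite $\cL$-definable subset of $\cM$. By saturation, $q$ has a realisation outside all of them.
\end{proof}

\noindent\emph{Remark:} Since $|H_i|\leq k(M_i)$, we have $\log|H_i|/\log|M_i|\to0$ along $\cU$. Thus $H$ has coarse dimension zero, a refinement also obtained in \cite{Zou}.

\section{Definable groups in $H$-structures}\label{sec-groups}

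In this section $T$ is any complete geometric theory, in a language of any size. Let $(M,H)\models T_H$ be $\kappa$-saturated with $\kappa$ infinite, and let $A=\acl_H(A)\subseteq M$ have size less than $\kappa$. A group is (type-)definable if its universe, a subset of some $M^n$, and the graph of its multiplication are. By compactness, a map with a type-definable graph is the restriction of a definable map, and we simply call it definable.

Every type over $A$ and finitely many further parameters is realised in $(M,H)$. Hence groups type-definable over $A$, and isomorphisms between them definable over $A$, pass to elementary extensions and back. So we may assume that $(M,H)$ is a monster model. Parameter sets other than $H$ are small, and lower case letters denote finite tuples.

We begin with the background on $H$-structures. Write $a\ind_B B'$ for $\dim(a/BB')=\dim(a/B)$, and extend this to sets on the left by finite character.

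\begin{definition}
A set $B$ is \textsl{$H$-independent} if $B\ind_{B\cap H}H$. A tuple $a$ is \textsl{free over $B$} if $a\ind_BH$.
\end{definition}

Adding elements of $H$ to a set preserves $H$-independence. A finite subset of an $H$-independent set $B$ becomes $H$-independent on adding finitely many suitable elements of $B\cap H$.

\begin{fact}\label{fact-H}(\cite[Sections 2 and 3]{BV}; see also the summary in \cite[Section 2]{BGZ})
\begin{enumerate}
\item For any $a$, $B$ and $B'$, the type $\tp(a/B)$ has a realisation $a'$ with $a'\ind_BB'H$; in particular, it has one which is free over $B$. If $a$ is independent over $B$, it also has a realisation in $H$ which is independent over $B'$.
\item An $\cL$-elementary bijection between $H$-independent sets which preserves $H$ and its complement is $\cL_H$-elementary.
\item Every $\cL_H$-formula is equivalent to a Boolean combination of formulas $\exists z_1\in H\cdots\exists z_k\in H\,\varphi(x,z_1,\dots,z_k)$ with $\varphi$ in $\cL$.
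\item If $B$ is $H$-independent, then $\acl_H(B)=\acl(B)$. Every $\acl_H$-closed set, in particular $A$, is $H$-independent.
\item For each $a$ there is a least finite set $h\subseteq H$ such that $a$ is free over $Ah$. It is called the \textsl{$H$-basis} of $a$ over $A$, written $\HB(a/A)$.
\end{enumerate}
\end{fact}

Item (1) is Definition \ref{def-H} applied one coordinate at a time, together with saturation. Item (2) is usually stated for finite sets; the general case follows from the two sentences preceding the Fact.

Suppose that $B$ is $H$-independent and $a$ is free over $B$. Then $Ba\ind_{B\cap H}H$ by transitivity. This gives the first of the following statements, and Fact \ref{fact-H}(2),(4) give the others.
\begin{enumerate}
\item[(F1)] $Ba$ is $H$-independent, and $H\setminus B$ is independent over $Ba$. In particular $Ba\cap H=B\cap H$.
\item[(F2)] If $a'$ is also free over $B$ and $\tp(a'/B)=\tp(a/B)$, then $\tp_H(a'/B)=\tp_H(a/B)$.
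\item[(F3)] $\acl_H(Ba)=\acl(Ba)$, so every tuple from $\acl_H(Ba)$ is free over $B$.
\end{enumerate}

The \textsl{large dimension} is $\ldim(a/B):=\dim(a/ABH)$, and $\ldim(a):=\ldim(a/\emptyset)$. It is additive. By (F3) and Fact \ref{fact-H}(5) we have $\acl_H(Aa)\subseteq\acl(AaH)$ for every $a$. So tuples which are $\cL_H$-interdefinable over $AB$ have the same large dimension over $B$.

\medskip
From now on, $(G,\cdot)$ is an $\cL_H$-type-definable group over $A$ with $G\subseteq M^n$. Let $d:=\max\{\ldim(g):g\in G\}$. Call $x\in G$ \textsl{generic over $B$} if $\ldim(x/B)=d$. In that case $x^{-1}$, $g\cdot x$ and $x\cdot g$ are generic over $B$ too, for any $g\in G$ with coordinates in $B$. Put
$$P:=\{x\in G:\ldim(x)=d\}.$$
This set is $\cL_H$-type-definable over $A$, since $\ldim(x)<d$ is a disjunction of $\cL_H(A)$-formulas.

We need three lemmas. The first is known for definable groups when $T$ has thorn-rank one \cite[Proposition 6.2]{BV}; we prove it in the generality required here.

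\begin{lemma}\label{lem-generic}
Every element of $P$ is free over $A$. Moreover, $G$ has generic elements over every set $B$, and $G=P\cdot P$.
\end{lemma}

\begin{proof}
Each $g\in P$ satisfies a formula $\exists z\in H^m\,\varphi(x,z)$, where $\varphi\in\cL(A)$ implies $\dim(x/Az)\leq d$. By compactness finitely many such formulas cover $P$, so $|\HB(g/A)|$ is bounded on $P$. Take $g\in P$ attaining the maximum $k$, and let $h$ enumerate $\HB(g/A)$. By minimality $h$ lies in $H\setminus A$, so it is independent over $A$.

By Fact \ref{fact-H}(1), choose first $h'$ in $H$, disjoint from $h$, and then $g'$, such that
$$\tp(g',h'/A)=\tp(g,h/A)\qquad\text{and}\qquad g'\ind_{Ah'}gH.$$
By (F1) and Fact \ref{fact-H}(2), $\tp_H(g',h'/A)=\tp_H(g,h/A)$. Hence $g'\in P$ and $\HB(g'/A)=h'$. Also $\ldim(g,g')=2d$, so $c:=g\cdot g'\in P$.

Let $B=A\cup\HB(c/A)\cup h'$. Then $\dim(c,g'/B)\leq2d=\ldim(c,g')$, so $(c,g')$ is free over $B$. By (F3), so is $g=c\cdot(g')^{-1}$. Thus $h\subseteq\HB(c/A)\cup h'$, whence $h\subseteq\HB(c/A)$. Symmetrically $h'\subseteq\HB(c/A)$. Therefore $2k\leq k$, so $k=0$. This is the first assertion.

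Given $B$, take $x\models\tp(g/A)$ with $x\ind_ABH$. Then $x\in G$ by (F2), and $x$ is generic over $B$. Finally, any $a\in G$ equals $x\cdot(x^{-1}\cdot a)$, and both factors lie in $P$ when $x$ is generic over $a$.
\end{proof}

\begin{lemma}\label{lem-flat}
Let $C$ be finite and $H$-independent, and let $Z\subseteq M^m$ be $\cL_H(C)$-definable. Then there is an $\cL(C)$-definable set $Z^\flat$ such that $Z$ and $Z^\flat$ contain the same tuples free over $C$.
\end{lemma}

\begin{proof}
Apply Fact \ref{fact-H}(3), and distinguish cases according to which $z_i$ are equal to each other or to one of the finitely many elements of $C\cap H$. This reduces the lemma to sets of the form
$$Z=\{a:\ \varphi(a,h_1,\dots,h_k)\text{ holds for some distinct }h_1,\dots,h_k\in H\setminus C\},$$
with $\varphi\in\cL(C)$. Let $a$ be free over $C$. By (F1) and Fact \ref{fact-H}(1), $a\in Z$ if and only if $\varphi(a,z_1,\dots,z_k)$ has a solution independent over $Ca$, that is, if and only if
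$$\exists^\infty z_1\cdots\exists^\infty z_k\ \varphi(a,z_1,\dots,z_k).$$
Since $T$ eliminates $\exists^\infty$, this condition is $\cL(C)$-definable.
\end{proof}

The next lemma takes the place of a group chunk theorem. Note that its second item assumes no independence.

\begin{lemma}\label{lem-star}
There is an $\cL(A)$-definable map $*:M^n\times M^n\to M^n$ such that:
\begin{enumerate}
\item $p*q=p\cdot q$ whenever $p,q\in P$ and $\ldim(p,q)=2d$;
\item the $*$-product of any three or four elements of $P$ does not depend on the bracketing.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\cdot$ to an $\cL_H(A)$-definable map $M^n\times M^n\to M^n$, with graph $\Gamma$. By compactness there is an $\cL_H(A)$-definable $V\supseteq G$ such that products of three or four elements of $V$ do not depend on the bracketing. By Lemma \ref{lem-generic} and compactness, there is a finite $C\subseteq A$ with $\dim(p/C)\leq d$ for all $p\in P$. Enlarge $C$ to a finite $H$-independent subset of $A$ over which $\Gamma$ and $V$ are defined. In this proof, ``free'' means free over $C$. By the choice of $C$, the elements of $P$ are free, and so are the pairs in item 1.

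If $(a,b)$ is free, then so is $(a,b,a\cdot b)$ by (F3), and this triple lies in $\Gamma^\flat$. Every $\cL$-type over $C$ has a free realisation, so $\Gamma^\flat$ projects onto $M^n\times M^n$. Suppose $(a,b,c)$ and $(a,b,c')$ lie in $\Gamma^\flat$. To show that $c=c'$ we may likewise assume that $(a,b,c,c')$ is free, and then $c=a\cdot b=c'$. Thus $\Gamma^\flat$ is the graph of a map $*$ which agrees with $\cdot$ on free pairs. Item 1 follows.

As $P\subseteq V^\flat$, it suffices to prove item 2 for $v_1,\dots,v_4\in V^\flat$. This statement only concerns the $\cL$-type of $v=(v_1,\dots,v_4)$ over $C$, so we may assume that $v$ is free. Then each $v_i$ lies in $V$. The set $\acl_H(Cv)^n$ is closed under $\cdot$, and by (F3) the operations $*$ and $\cdot$ agree on it. The choice of $V$ now gives item 2.
\end{proof}

As in \cite{Zou}, we treat subgroups of $\cL$-(type-)definable groups before the general case. All that matters about them is that their multiplication is $\cL$-definable.

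\begin{theorem}\label{thm-sub}
Let $G$ be an $\cL_H$-(type-)definable group over $A$ whose multiplication is the restriction of an $\cL(A)$-definable map $*$. Then $G$ is $\cL$-(type-)definable over $A$. In particular, this holds if $G$ is a subgroup of an $\cL$-(type-)definable group over $A$.
\end{theorem}

\begin{proof}
Let $X$ be the set of tuples which have the same $\cL$-type over $A$ as some element of $P$. By compactness, $X$ is $\cL$-type-definable over $A$. By Lemma \ref{lem-generic}, $\dim(x/A)=d$ for all $x\in X$. So any $x\in X$ with $\ldim(x)\geq d$ is free over $A$, and lies in $P$ by (F2).

We claim that $X\subseteq G$. For each $q\in X$ there are $r,s\in X$ with
$$q=r*s\qquad\text{and}\qquad\dim(r/Aq)=\dim(s/Aq)=d.$$
Indeed, this depends only on $\tp(q/A)$, and for $q\in P$ we can take $r$ generic over $q$ and $s=r^{-1}\cdot q$. By Fact \ref{fact-H}(1) we may choose $(r,s)$ free over $Aq$. Then $\ldim(r/q)=\ldim(s/q)=d$, so $r,s\in P$ and $q=r\cdot s\in G$, as claimed.

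Now $P\subseteq X\subseteq G$ and $G=P\cdot P$. So $G=X*X$, which is $\cL$-type-definable over $A$. If $G$ is also $\cL_H$-definable, then it is $\cL(A)$-definable by compactness.
\end{proof}

\begin{theorem}\label{thm-groups}
Let $T$ be geometric, let $(M,H)\models T_H$ be $\kappa$-saturated, and let $A=\acl_H(A)$ with $|A|<\kappa$. Every $\cL_H$-(type-)definable group $G\subseteq M^n$ over $A$ is $\cL_H(A)$-definably isomorphic to an $\cL$-(type-)definable group $D\subseteq M^n$ over $A$.
\end{theorem}

\begin{proof}
Take $*$ from Lemma \ref{lem-star}. Let $p,q\in P$ be arbitrary, and let $x$ be generic over $p,q$. The pairs $(q,x)$, $(p,q\cdot x)$ and $(q\cdot x,x^{-1})$ lie in $P\times P$ and have large dimension $2d$. Hence Lemma \ref{lem-star} gives
\begin{gather}
(p*q)*x=p*(q*x)=p\cdot q\cdot x,\label{eq-one}\\
p*q=p*\big((q\cdot x)*x^{-1}\big)=\big(p*(q\cdot x)\big)*x^{-1}=(p\cdot q\cdot x)*x^{-1}.\label{eq-two}
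\end{gather}
Given also $p',q'\in P$, take $x$ generic over $p,q,p',q'$. Then (\ref{eq-one}) and (\ref{eq-two}) show that $p*q=p'*q'$ if and only if $p\cdot q=p'\cdot q'$. Since $G=P\cdot P$, we get a bijection
$$f:G\to D:=P*P,\qquad f(p\cdot q)=p*q\quad(p,q\in P).$$
Its graph is the image of $P\times P$ under an $\cL_H(A)$-definable map. So the graph is type-definable, and $f$ is $\cL_H(A)$-definable.

Let $g,g'\in G$. Write $g=p\cdot q$ with $p,q\in P$, take $r$ generic over $p,q,g'$, and put $s=r^{-1}\cdot g'$. Then $r$, $s$ and $g\cdot r$ lie in $P$. By Lemma \ref{lem-star}(2) and (\ref{eq-one}),
$$f(g)*f(g')=(p*q)*(r*s)=\big((p*q)*r\big)*s=(g\cdot r)*s=f(g\cdot g').$$
Hence $(D,*)$ is a group and $f$ is an isomorphism. As $D=f(G)$ is $\cL_H$-(type-)definable over $A$, Theorem \ref{thm-sub} applies to it and finishes the proof.
\end{proof}

\noindent\emph{Remark:} Theories of $SU$-rank one are geometric, and (type-)definable groups are (type-)interpretable. So Theorems \ref{thm-sub} and \ref{thm-groups} contain both group theorems of \cite{Zou}, and elimination of imaginaries is not needed to obtain an $\cL$-(type-)definable group.

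\medskip
We close by running the construction on an instance of the example given in \cite{Zou} to show that an isomorphism cannot be avoided.

\begin{example}
Let $T$ be the theory of non-zero $\mathbb{Q}$-vector spaces and let $A=\{0\}$. Let $\sigma$ exchange $h$ and $-h$ for each $h\in H$ and fix all other points. Let $G$ be $M$ with the law $a\cdot b=\sigma(\sigma(a)+\sigma(b))$. The span of a pair free over $A$ misses $H$, so $\cdot$ agrees with $+$ on such pairs, and $*$ is $+$. The elements of $P$ are fixed by $\sigma$. Thus $f(p\cdot q)=p+q=\sigma(p\cdot q)$ for $p,q\in P$, and the construction recovers $f=\sigma$.
\end{example}

\end{document}
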